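\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\test}[1]{\textsf{#1}}

\title{\bf The Exact Limits of Universal Anonymous Gathering in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of $n\ge2$ anonymous agents, moving in the plane under one deterministic algorithm, must reach a common point and stay there. Each agent has its own starting point, orientation, chirality, clock rate, speed, wake-up time and visibility radius, and it knows only $n$. Agents cannot communicate, and cannot tell how many of them occupy a point. For two agents, Bouchard, Dieudonn\'e, Pelc and Petit characterized the feasible instances and gave one algorithm solving all of them outside two exceptional sets. They asked what happens for larger teams.

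We answer this question for every $n$. First, we characterize the feasible instances. For odd $n$, a team can gather exactly when some two of its members could meet on their own. For even $n\ge4$ this fails, and we find all the obstructions. Second, we determine exactly which sets of instances can be gathered by a single algorithm: the only restriction is a countability condition on certain lines attached to the borderline instances. Even for two agents, this enlarges the known set of instances solved by one algorithm and shows precisely how far it can be enlarged. Communication would change neither characterization.

\medskip\noindent{\bf keywords:} anonymous agent, gathering, symmetry breaking, plane
\end{abstract}

\section{Introduction}

\subsection{The background and the problem}

Identical agents that run the same program in the empty plane may keep their distances forever. To meet, they must exploit some difference in their attributes, such as their compasses, clocks or wake-up times. An instance, that is, a list of these attributes, is \emph{feasible} if some algorithm solves it. The algorithm may be tailored to the instance, but it is the same for all agents.

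Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP} characterized the feasible instances with two agents. They designed an algorithm that solves all of them except those in two thin sets $S_1$ and $S_2$, neither of which can be solved entirely by one algorithm. They left open the case of more than two agents. Their results also do not say which parts of $S_1$ and $S_2$ can be solved together with the other instances. We consider the question that contains both problems:

\begin{quote}
For a given $n\ge2$, which sets of instances with $n$ agents can be gathered by a single algorithm?
\end{quote}

\subsection{The model}

The attributes and the moves are those of \cite{BDPP}. We fix absolute coordinates and an absolute clock, both unknown to the agents, and we number the agents $1,\dots,n$ for the analysis only. Agent $i$ has a starting point $p_i$, an orthogonal matrix $R_i$ describing its orientation and chirality, a time unit $\tau_i>0$, a speed $v_i>0$, a wake-up time $t_i\ge0$ and a visibility radius $r_i>0$. The starting points are distinct. The unit of length of agent $i$ is $\ell_i=\tau_iv_i$. Its \emph{frame} is the map
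\[
g_i(z)=p_i+\ell_iR_iz
\]
from its local coordinates to absolute ones. We write $\rho_i=r_i/\ell_i$ for its radius in local units.

An agent rests at its starting point until it wakes up. It then starts its clock and executes instructions that make it either wait or move along a segment, at local speed $1$. At every moment, an awake agent $i$ perceives its \emph{view}: the set of points at distance at most $r_i$ from it that are occupied by agents, expressed in its local coordinates. The view includes its own position. Views carry no identities and no multiplicities, and there are no messages.

An algorithm is a deterministic rule that chooses the instructions from what has been perceived so far. We assume that it defines a unique execution from every finite set of agents. Memory is unbounded and measurements are exact. We impose no computability restriction, since already an algorithm dedicated to one instance depends on real parameters.

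The agents \emph{gather} if, from some time on, they are all at one point and never move. They know $n$. Some knowledge of this kind is unavoidable \cite{PY}: an algorithm that brings two agents to rest together fails on two sufficiently distant copies of that instance. A set of instances is \emph{solvable} if one algorithm gathers all its members.

\subsection{Our results}

We attach to an instance a finite group of symmetries, whose orbits we call \emph{clusters}. An instance turns out to be feasible if and only if it has only one cluster, or two agents of different clusters could meet on their own (Theorem~\ref{th:char}). For odd $n$ this reduces to the existence of one feasible pair. For even $n\ge4$ there are exactly two further obstructions, rows of mirror pairs and couples of opposite pinwheels (Corollary~\ref{cor:explicit}).

Feasible instances are \emph{regular} or \emph{critical}. The critical ones owe their feasibility to an exact equality between a distance and a delay, and each of them has some \emph{key lines}. We give one algorithm that gathers all regular instances. Given a table of countably many lines for each kind of cluster, it also gathers every critical instance that has a key line in the table (Theorem~\ref{th:algo}). No algorithm does better: every solvable set is contained in a set of this form (Theorem~\ref{th:exact}).

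For $n=2$ our results hold in the model of \cite{BDPP} itself (Corollary~\ref{cor:two}). To the instances solved there, they add all instances of $S_2$ with simultaneous wake-up, all instances of $S_1$ with direction in any prescribed countable set, and all instances of $S_2$ with canonical line in any prescribed countable set. Nothing more can be added. For every $n$, one algorithm gathers all regular instances and all feasible instances with algebraic frames (Corollary~\ref{cor:ideal}).

The negative results remain true for agents that exchange messages when they see each other, detect multiplicities, and follow arbitrary curves at speed at most $v_i$. We study solvability only, and claim no bound on the gathering time.

\subsection{Related work}

Deterministic rendezvous is surveyed in \cite{Pe}. Czyzowicz, G\k{a}sieniec, Killick and Kranakis \cite{CGKK} treated two agents with unknown attributes and simultaneous wake-up, and \cite{BDPP} added arbitrary delays.

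The closest result for larger teams is due to Pelc and Yadav \cite{PY}. Their agents share their compass, clock rate, speed and radius $r$, and exchange all their information on sight. They proved that gathering is feasible if and only if $|t_i-t_j|\ge|p_i-p_j|-r$ for some $i\neq j$. They also gave one algorithm for all instances of size $n$ in which one of these inequalities is strict. Both statements follow from ours, without communication. (Their agents are invisible before waking up. None of our proofs is affected by this.)

We use several ideas from earlier work. The distance estimate and the counting of segments in Lemma~\ref{lem:contact} extend the impossibility arguments of \cite{PY,BDPP}. Long waits separate agents with different clocks in \cite{CGKK,BDPP}. Letting some agents wait while the others search is the basis of \cite{PY}, and going through a countable list of guesses is a standard device, see \cite{CLP}. Our symmetry group is a relative of the symmetricity of Suzuki and Yamashita \cite{SY}. Gathering without communication was achieved for labeled agents in graphs in \cite{BDP}.

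\section{Terminology and preliminaries}

For agents $i\ne j$, put
\[
h_{ij}=g_i^{-1}g_j,\qquad d_{ij}=\min_z|g_i(z)-g_j(z)|,\qquad \delta_{ij}=|t_i-t_j|,\qquad r_{ij}=\max\{r_i,r_j\},
\]
and let $h_{ii}=\id$. Thus $d_{ij}$ is the least distance between the two agents when they stand at the same local point. The pair is \emph{synchronous} if $\tau_i=\tau_j$ and $v_i=v_j$. An \emph{axis} of the pair is a line $\Lambda$ with $h_{ij}(\Lambda)=\Lambda$.

\begin{lemma}\label{lem:geom}
Suppose that $\tau_i=\tau_j$ and $d_{ij}>0$. Then the pair is synchronous, and $h_{ij}$ is either a translation, whose axes are all the lines parallel to its vector, or a glide reflection, which has exactly one axis. On each axis, $h_{ij}$ is the translation by a vector $w$ with $\ell_i|w|=d_{ij}$. Moreover, $|g_i(z)-g_j(z)|=d_{ij}$ if and only if $z$ lies on an axis.
\end{lemma}

\begin{proof}
If $\ell_i\ne\ell_j$, then $\ell_iR_i-\ell_jR_j$ is invertible and $d_{ij}=0$. Hence $\ell_i=\ell_j$, and $h_{ij}$ is an isometry without fixed points. In suitable orthonormal coordinates it is $(x,y)\mapsto(x+\omega,\pm y)$ with $\omega>0$. All assertions follow from this formula and from $|g_i(z)-g_j(z)|=\ell_i|z-h_{ij}(z)|$.
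\end{proof}

\begin{definition}
A pair $\{i,j\}$ is
\begin{itemize}
\item \emph{blocked} if it is synchronous and $d_{ij}>r_{ij}+v_i\delta_{ij}$;
\item \emph{tight} if it is synchronous, $\delta_{ij}>0$ and $d_{ij}=r_{ij}+v_i\delta_{ij}$;
\item \emph{free} otherwise.
\end{itemize}
\end{definition}

A pair that is not free satisfies $d_{ij}\ge r_{ij}+v_i\delta_{ij}$ and $d_{ij}>r_{ij}$. The characterization in \cite{BDPP} says that two agents on their own can meet exactly when they are not blocked. We shall not need this result.

\begin{definition}
If all visibility radii are equal, the \emph{symmetry group} $H$ of the instance consists of the isometries $h$ such that for every agent $i$ there is an agent $j$ with
\[
g_j=g_ih,\qquad \tau_j=\tau_i,\qquad t_j=t_i .
\]
If the radii are not all equal, we put $H=\{\id\}$. The \emph{cluster} of $i$ is the set of agents with frames $g_ih$, $h\in H$. A \emph{cross pair} is a pair of agents from different clusters.
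\end{definition}

The set $H$ is finite, contains $\id$ and is closed under composition, so it is a group. Its elements have a common fixed point, the centroid of any orbit. The clusters partition the agents into sets of size $|H|$. Two agents of one cluster are synchronous and have $\delta_{ij}=d_{ij}=0$, so they form a free pair.

\begin{definition}
An instance is \emph{regular} if it has only one cluster or has a free cross pair. It is \emph{critical} if it is not regular and has a tight pair. The \emph{key lines} of a critical instance are the axes of its tight pairs.
\end{definition}

In a non-regular instance there are at least two clusters and all cross pairs are synchronous. Hence all agents have the same time unit $\tau$, speed $v$ and unit of length $\ell$. If $H\neq\{\id\}$, they also have the same local radius $\rho$. The \emph{signature} of a non-regular instance is $(H,\rho)$ if $H\ne\{\id\}$, and is the symbol $\circ$ otherwise. It describes what an agent can learn without meeting another cluster.

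\begin{definition}
A \emph{key table} $K$ assigns a countable, possibly empty, set of lines to $\circ$ and to each pair $(H,\rho)$, where $H$ is a nontrivial finite group of isometries and $\rho>0$. It \emph{covers} a critical instance of signature $\theta$ if $K(\theta)$ contains a key line of this instance.
\end{definition}

\section{Feasible Instances and a Gathering Algorithm}

This section proves the following two theorems.

\begin{theorem}\label{th:char}
An instance is feasible if and only if it has only one cluster or has a cross pair that is not blocked. Equivalently, it is feasible if and only if it is regular or critical.
\end{theorem}

\begin{theorem}\label{th:algo}
For every $n\ge2$ and every key table $K$, Algorithm {\tt Gather}$(n,K)$ gathers all regular instances with $n$ agents and all critical instances with $n$ agents that are covered by $K$.
\end{theorem}

We begin with the algorithm, since it supplies one implication of Theorem~\ref{th:char}.

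\subsection{Algorithm {\tt Gather} and proof of Theorem~\ref{th:algo}}

\subsubsection{Intuition}

Suppose that the agents have colored themselves red and blue, and that both colors occur. The red agents can search the plane while the blue ones wait, and go to the centroid of what they find. The blue agents can then search in turn and find the red ones there. So a single bit on which the agents disagree is enough, and no leader is needed.

The algorithm looks for such a bit by repeating countably many experiments. In an experiment, every agent walks along a local segment, called the \emph{probe}, and chooses its color from what it sees. We distinguish five types of instances.
\begin{itemize}
\item {\bf type 1.} Instances with one cluster.
\item {\bf type 2.} Instances with two different time units.
\item {\bf type 3.} Instances with equal time units and a free pair with $\delta_{ij}>0$.
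\item {\bf type 4.} All other regular instances.
\item {\bf type 5.} Critical instances covered by $K$.
\end{itemize}

In types 2, 3 and 5, some agent can see another one move before its own move starts, or after it ends. The first agent to start, or the last to finish, cannot see this, and so we obtain a bit. In type 4 we show that, if all short probes give all agents the same observations, then every free pair comes from a symmetry. This contradicts the existence of a free cross pair. In type 1 no bit exists, but the agents can approach their center of symmetry and see each other there.

Finally, the agents must stop although they cannot count the agents at a point. They do so by watching $n$ distinct points merge.

\subsubsection{Algorithm}

Everything in this description is in local coordinates and local units.

\paragraph{Plans.} A \emph{plan} has three components:
\begin{itemize}
\item a rational point $q$;
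\item either a pair $(a,b)$ of rational points or a positive integer $m$;
\item a \emph{test}, which is \test{center}, \test{before}, \test{after}, or a closed box in $\mathbb R^4$ with rational corners.
\end{itemize}
The algorithm runs in stages $s=1,2,\dots$, each using one plan. We fix a sequence of plans in which every plan occurs infinitely often.

\paragraph{Probes from the table.} Fix a countable dense subset of each line, and call its elements \emph{marked} for that line. Let $X$ be a finite nonempty set of points and let $\rho\ge 0$. If $|X|=1$, let $\mathcal K(X,\rho)=K(\circ)$. If $|X|\ge2$ and $\rho>0$, let $\mathcal K(X,\rho)$ be the union of the sets $K(H,\rho)$ over all nontrivial groups $H$ of isometries preserving $X$. There are finitely many such groups, so this union is countable.

Fix an infinite sequence $L(X,\rho)$, with repetitions allowed, that lists the pair $(0,0)$ and all ordered pairs of marked points of a common line of $\mathcal K(X,\rho)$. When $|X|=1$, we take the same sequence for all $\rho$.

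\paragraph{Variables.} An agent keeps a \emph{target} $c$ and a \emph{record} $\hat\rho$. The record is the supremum of the distances at which it has seen agents so far. For agent $i$ we always have $\hat\rho\le\rho_i$. Let $\Delta_s$ be the closed disc of radius $s$ about the origin. In stage $s$, any value of $q$, $a$, $b$ or $c$ outside $\Delta_s$ is replaced by the origin.

\paragraph{Procedure {\tt Sweep}.} The \emph{parking place} of stage $s$ is $P_s=(s^2,0)$. In {\tt Sweep}, the agent visits all points of $(\frac1s\mathbb Z)^2\cap[-s,s]^2$ in lexicographic order and then goes to $P_s$, without pausing. It collects the points of $\Delta_s$ that stay in its view during some time interval of positive length within this walk. If the collected set is finite and nonempty, its centroid becomes the new target.

\paragraph{Stage $s$ of {\tt Gather}$(n,K)$.}
\begin{enumerate}
\item Go to $q$.
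\item Let $X$ be the view. If the plan contains an integer $m$, let $(a,b)$ be the $m$th term of $L(X,\hat\rho)$. Let $c$ be the centroid of $X$ if the test is \test{center}, and the origin otherwise.
\item Go to $a$.
\item Stay idle.
\item Go straight to $b$.
\item If the test is \test{center}, take no color. Otherwise take red if the relevant condition below holds, and blue if it does not.
\begin{itemize}
\item \test{before}: the view was not constant from the start of line 4 to the start of line 5, endpoints included.
\item \test{after}: the view was not constant from the end of the move of line 5 to the start of line 6, endpoints included.
\item A box $B$: at some moment of the move of line 5, the agent was at a point $z$ and its view contained a point $y$ with $(z,y)\in B$.
\end{itemize}
\item If red, go to $P_s$. If blue, go to $c$.
\item If red, execute {\tt Sweep}.
\item If blue, go to $P_s$. If red, go to $c$.
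\item If blue, execute {\tt Sweep}.
\item Go to $(1-\frac1s)c$.
\item Let $Y$ be the view and let $\rho'=\hat\rho$.
\item Go to $c$.
\item Become \emph{content} if $|Y|=n$, every point seen since line 12 was at distance less than $\rho'$ when seen, and the view is now a single point.
\item Go East at distance $1$ and come back.
\end{enumerate}
An agent stays content as long as its view remains a single point. If it is content at the start of a line, it omits the moves of that line.

\paragraph{Timing.} Each execution of a line is a \emph{round}. Number the rounds $k=1,2,\dots$ across all stages. The destinations in a stage are bounded in terms of the stage number. So there is a bound $D_k\ge1$, fixed in advance, on the duration of round $k$. Put
\[
T_0=D_0=0,\qquad T_k=k\,(T_{k-1}+D_{k-1}+D_k).
\]
An agent starts round $k$ when its own clock shows $T_k$. Between rounds it waits and keeps observing.

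\subsubsection{Correctness}

Fix an instance. A statement about \emph{late} rounds or stages is meant to hold beyond a threshold that may depend on the instance and on the plan under discussion.

\begin{lemma}\label{lem:sync}
For every late round $k$:
\begin{enumerate}
\item[(a)] all agents complete round $k-1$ strictly before any agent starts round $k$;
\item[(b)] if $\tau_i<\tau_j$, then $i$ completes round $k$ before $j$ starts it;
\item[(c)] if $\tau_i=\tau_j$, then $j$ starts round $k$ exactly $t_j-t_i$ after $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Agent $j$ starts round $k$ at time $t_j+\tau_jT_k$, which gives (c). Agent $i$ completes round $k-1$ by time $t_i+\tau_iT_k/k$, and round $k$ by time $t_i+\tau_i(1+1/k)T_k$. Since $T_k\to\infty$, (a) and (b) follow.
\end{proof}

We use (a) from now on without mention. The next lemma shows that contentment cannot trap the agents.

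\begin{lemma}\label{lem:stop}
In a late stage, if every agent is content when it starts line 15, then the agents gather. Otherwise no agent is content when the next stage begins.
\end{lemma}

\begin{proof}
We first show that, at any time of the execution, all agents are at the position of any content agent $i$. Consider the execution of line 14 at which $i$ last became content. At the preceding line 12 it saw $n$ points, hence all agents, at distance less than $\rho'\le\rho_i$. If the distance to some agent had later reached $\rho'$, agent $i$ would have seen it at that distance. So all agents were still visible at line 14, and were therefore at the position of $i$. By continuity, none can leave afterwards without creating a second point in the view of $i$.

Now suppose that every agent is content when it starts line 15. Then they are all at one point and nobody moves in this round. So they are still content in the next round, and by induction they never move again.

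Otherwise some agent moves in line 15. An agent that is content when this move begins is at rest at the same point, and sees a second point immediately afterwards. No agent can become content again before the next execution of line 14.
\end{proof}

Thus either the agents gather, or no agent is content at the beginning of any late stage. The remaining lemmas of this subsection all conclude that the agents gather, so in their proofs we assume the second alternative. In particular, no move of lines 1--13 is omitted in a late stage.

\begin{lemma}\label{lem:target}
Suppose that there are an absolute point $c^*$ and $\varepsilon>0$ such that, in infinitely many stages, every agent starts line 11 with a target representing $c^*$ and a record at least $\varepsilon$. Then the agents gather.
\end{lemma}

\begin{proof}
Take a late stage $s$ of this kind and let $M=\max_i|p_i-c^*|$. Line 11 brings agent $i$ to $c^*+(p_i-c^*)/s$, and these $n$ points are distinct. During lines 12--14, all distances between agents are at most $2M/s$. For large $s$ this is less than $\ell_i\varepsilon\le r_i$ for every $i$. At line 14 all agents are at $c^*$. Hence they all become content, and Lemma~\ref{lem:stop} applies.
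\end{proof}

\begin{lemma}\label{lem:colors}
If both colors occur in infinitely many stages, then the agents gather.
\end{lemma}

\begin{proof}
Let $C$ be the convex hull of the starting points. For large $s$ and all $i,j$,
\[
C\subseteq g_i(\Delta_s),\qquad g_j(P_s)\notin g_i(\Delta_s),\qquad \ell_i/s<r_i,\qquad \operatorname{dist}(g_i(P_s),C)>r_i .
\]
Consider a late stage $s$ in which both colors occur. During line 8, the blue agents rest at their starting points, and each red agent is either moving or at its parking place. A red agent $i$ passes within $\ell_i/s<r_i$ of each blue agent, so it collects all blue starting points. It collects nothing else: the parking places are outside $g_i(\Delta_s)$, and moving agents occupy a given point at only finitely many instants of the sweep. Frames preserve centroids, so the targets of all red agents represent the centroid $c^*\in C$ of the blue starting points.

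During line 10, all red agents rest at $c^*$. By the same argument, every blue agent collects exactly this point and makes it its target.

During its sweep, each agent $i$ goes from a distance greater than $r_i$ to a distance less than $r_i$ from some resting agent. Its record is then $\rho_i$. There are only finitely many possible points $c^*$, so Lemma~\ref{lem:target} applies with $\varepsilon=\min_i\rho_i$.
\end{proof}

We now treat the five types.

\begin{lemma}\label{lem:t1}
The agents gather in every instance of type 1.
\end{lemma}

\begin{proof}
Here $|H|=n\ge2$, and all agents have the same local radius $\rho$. Choose a rational point $q$ near a common fixed point of $H$ such that $\varepsilon=\max_{h\in H}|h(q)-q|$ satisfies $0<\varepsilon<\rho$. Consider a plan with this $q$ and the test \test{center}. At line 2 of a late stage with this plan, every agent sees the whole set $\{g_1(q),\dots,g_n(q)\}$. Its target then represents the centroid of this set, and its record is at least $\varepsilon$. The agents have no color, so lines 7--10 do not change the targets. Apply Lemma~\ref{lem:target}.
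\end{proof}

For the tests \test{before} and \test{after}, \emph{the color blue occurs in every late stage}. Indeed, under \test{before}, nobody moves while the first agent to start line 5 is watching. Under \test{after}, the same is true of the last agent to complete line 5. By Lemma~\ref{lem:colors}, it is therefore enough to find a plan with one of these tests that makes some agent red in all its late stages. Note that the view of a resting agent cannot be constant while another agent moves within its range, because a view is a finite set.

\begin{lemma}\label{lem:t23}
The agents gather in every instance of type 2 or 3.
\end{lemma}

\begin{proof}
For type 2, let $\tau_i<\tau_j$. Take $a=0$ and a rational $b\ne0$ with $|g_i(b)-p_j|<r_j$. By Lemma~\ref{lem:sync}(b), agent $i$ completes line 5 before $j$ starts it, and the last part of its move is visible to $j$. So $j$ is red under \test{before}.

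For type 3, take a free pair with $\delta=t_j-t_i>0$. If it is not synchronous, then $d_{ij}=0$ by Lemma~\ref{lem:geom}. If it is synchronous, then $d_{ij}<r_{ij}+v_i\delta$. So one of the following cases holds.

\emph{Case 1: $d_{ij}<r_j+v_i\delta$.} Choose a rational $a$ with $|g_i(a)-g_j(a)|<r_j+v_i\delta$. The open discs of radius $v_i\delta$ about $g_i(a)$ and of radius $r_j$ about $g_j(a)$ intersect. Choose a rational $b\ne a$ with $g_i(b)$ in both. The move of line 5 lasts less than $\delta$. By Lemma~\ref{lem:sync}(c), agent $i$ completes it before $j$ starts, and its last part is visible to $j$. So $j$ is red under \test{before}.

\emph{Case 2: $d_{ij}<r_i+v_j\delta$.} In the same way, choose rational points $b$ and $a\ne b$ with $|g_j(a)-g_j(b)|<v_j\delta$ and $|g_j(a)-g_i(b)|<r_i$. Again $i$ completes line 5 before $j$ starts it. Now the first part of the move of $j$ is visible to $i$, so $i$ is red under \test{after}.
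\end{proof}

\begin{lemma}\label{lem:t4}
The agents gather in every instance of type 4.
\end{lemma}

\begin{proof}
All agents have the same time unit $\tau$, every free pair has $\delta_{ij}=0$, and some cross pair is free. Choose $\eta>0$ smaller than every positive $\delta_{ij}/\tau$. Call a probe \emph{short} if $a$ and $b$ are rational and $0<|a-b|<\eta$. Let $Z$ be the union of the segments $[a,b]$ over all short probes. For an agent $i$ and a local point $z$, define
\[
V_i(z)=\{h_{ij}(z):\ 1\le j\le n,\ |h_{ij}(z)-z|\le\rho_i\}.
\]

Consider line 5 of a late stage with a short probe. A pair with $\delta_{ij}>0$ is not free, so its members stay at distance at least $d_{ij}-\ell_i|a-b|>r_{ij}$. They do not see each other, and they contribute nothing to $V_i$ or $V_j$. Agents with equal wake-up times are always at equal local points. Hence the view of $i$, when it is at $z\in[a,b]$, is exactly $V_i(z)$.

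The set $O_i=\{(z,y):z\in[a,b],\ y\in V_i(z)\}$ is compact. If $O_i\ne O_k$ for some short probe and some agents $i,k$, then a rational box meets exactly one of these two sets. The corresponding plan produces both colors in all its late stages, and Lemma~\ref{lem:colors} applies. It remains to rule out the possibility that
\begin{equation}\label{eq:same}
V_1(z)=V_2(z)=\dots=V_n(z)\qquad\text{for all }z\in Z.
\end{equation}
Assume \eqref{eq:same}. We show that every free pair lies within a cluster, which is a contradiction.

Let $\{i,j\}$ be a free pair. Since $\delta_{ij}=0$, the definition and Lemma~\ref{lem:geom} give $d_{ij}\le r_{ij}$. Name the two agents so that $d_{ij}\le r_i$, and put
\[
h=h_{ij},\qquad U=\{z:|h(z)-z|\le\rho_i\}.
\]
The set $U$ is nonempty, closed and convex. If it has empty interior, then $d_{ij}=r_i>0$. In that case Lemma~\ref{lem:geom} shows that $h$ is a glide reflection and that $U$ is its axis. Whether $U$ has interior or is a line, $Z\cap U$ is dense in $U$. (Near any point of a line there are short probes crossing it.)

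\emph{Step 1: for every agent $k$ there is an agent $\varphi(k)$ with $g_{\varphi(k)}=g_kh$ on $U$.}
For $z\in Z\cap U$ we have $h(z)\in V_i(z)=V_k(z)$. So the finitely many affine subspaces $\{z:h_{kl}(z)=h(z)\}$, $1\le l\le n$, cover $Z\cap U$. They are closed, hence they cover $U$. A convex set covered by finitely many affine subspaces lies in one of them, which gives $\varphi(k)$.

\emph{Step 2: $g_{\varphi(k)}=g_kh$ everywhere, and $h$ is an isometry of finite order.}
Suppose that $U$ is the axis of a glide reflection with vector $w\ne0$. Then Step 1 gives $g_{\varphi^m(k)}(z)=g_k(z+mw)$ for all $z\in U$ and $m\ge1$. For fixed $z$ these are infinitely many points, whereas there are only $n$ frames. So $U$ has interior, and the affine maps $g_{\varphi(k)}$ and $g_kh$ coincide. Now $g_{\varphi^m(k)}=g_kh^m$ for all $m$, so the similarity $h$ has finite order. It is therefore an isometry with a fixed point.

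\emph{Step 3: $h\in H$.}
We have $h\ne\id$, so $\varphi(k)\ne k$. Since $h$ has a fixed point, $d_{k\varphi(k)}=0$. Thus the pair $\{k,\varphi(k)\}$ is free, and $t_{\varphi(k)}=t_k$.

It remains to check that all radii are equal. The units of length are equal, because a pair with different units would be free, and Step 2 applies to every free pair. The function $|h(z)-z|$ takes every nonnegative value, $Z$ is dense in the plane, and $h(z)\in V_k(z)$ whenever $|h(z)-z|\le\rho_k$. Consequently
\[
\rho_k=\sup\{|y-z|:\ z\in Z,\ y\in V_k(z)\}.
\]
By \eqref{eq:same} this does not depend on $k$. Hence the radii are equal, $h\in H$, and $j$ is in the cluster of $i$.
\end{proof}

\begin{lemma}\label{lem:t5}
The agents gather in every instance of type 5.
\end{lemma}

\begin{proof}
Let $\theta$ be the signature. Let $\{i,j\}$ be a tight pair with $\delta=t_j-t_i>0$ and with an axis $\Lambda\in K(\theta)$. Every cross pair $\{k,l\}$ has $d_{kl}>r_{kl}$. So, when all agents are at the same local point, each of them sees only members of its own cluster.

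We first find $q$ such that, in late stages using $q$, all agents compute the same sequence $L(X,\hat\rho)$ and have $\Lambda\in\mathcal K(X,\hat\rho)$. If $\theta=\circ$, take $q=0$; then $X=\{0\}$ for all agents.

Otherwise $\theta=(H,\rho)$. Take $h\in H\setminus\{\id\}$. There are rational points $q',q''$ with $|h(q')-q'|<\rho<|h(q'')-q''|$, and both are used in late stages. By continuity, each agent $k$ is at some time at local distance exactly $\rho$ from the agent with frame $g_kh$. So in late stages all records equal $\rho$. Choose a rational $q$ near a common fixed point of $H$, whose orbit has at least two points, all within distance $\rho$ of $q$. Then $X$ is this orbit for every agent. It is preserved by $H$, so $\Lambda\in\mathcal K(X,\rho)$.

On $\Lambda$, the map $h_{ij}$ is the translation by a vector $w$ with $\ell|w|=r_{ij}+v\delta$. Let $u$ be the vector of length $\delta/\tau$ in the direction of $w$. Then $\ell|w-u|=r_{ij}$. Choose marked points $a,b$ of $\Lambda$ such that $b-a$ has the direction of $w$ and $|b-a|\ge|u|$. For a suitable integer $m$ in the plan, all agents use the probe $(a,b)$ in all late stages with this plan.

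\emph{Case 1: $r_j\ge r_i$.} When $j$ starts line 5, it is at $g_j(a)=g_i(a+w)$, while $i$ is at $g_i(a+u)$. Their distance is $r_j$, so $j$ sees the position of $i$. At the start of line 4, the view of $j$ contained only points $g_{j'}(a)$ with $j'$ in its cluster. Each such $j'$ forms a cross pair with $i$, with delay $\delta$, so
\[
|g_i(a+u)-g_{j'}(a)|\ge d_{ij'}-v\delta\ge r_{ij'}>0 .
\]
Thus $j$ sees a new point, and is red under \test{before}.

\emph{Case 2: $r_j<r_i$.} Here $H=\{\id\}$. When $i$ completes line 5, it is at $g_i(b)$, while $j$ is at $g_j(b-u)=g_i(b-u+w)$. Their distance is $r_i$, so $i$ sees a second point. At the start of line 6 it sees only itself. Hence $i$ is red under \test{after}.
\end{proof}

Lemmas~\ref{lem:t1}--\ref{lem:t5} prove Theorem~\ref{th:algo}.

\subsection{Proof of Theorem~\ref{th:char}}

All our negative results come from one lemma. Its proof uses only determinism, the bound on the speed, and the fact that agents out of each other's range do not interact. It is therefore also valid with messages, multiplicity detection and curved paths.

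\begin{lemma}\label{lem:contact}
For every algorithm $\mathcal A$ there is a key table $K_{\mathcal A}$ with the following property. If $\I$ is a non-regular instance, and some cross pair $\{i,j\}$ gets within distance $r_{ij}$ in the execution of $\mathcal A$ on $\I$, then $\I$ is critical and covered by $K_{\mathcal A}$.
\end{lemma}

\begin{proof}
Run $\mathcal A$ on one cluster of a non-regular instance of signature $\theta$, with all other agents removed. If $\theta=\circ$, the single agent sees nobody, and its local trajectory does not depend on its attributes. If $\theta=(H,\rho)$, describe the cluster in the coordinates and clock of any one member. We always obtain the same system: agents with frames $h\in H$, time unit $1$, speed $1$, wake-up time $0$ and radius $\rho$.

In both cases all members follow one local trajectory $f_\theta$, which depends only on $\mathcal A$ and $\theta$. Extend it by $f_\theta(\sigma)=0$ for $\sigma<0$. It is $1$-Lipschitz. Let $K_{\mathcal A}(\theta)$ be the set of lines through two distinct points $f_\theta(\sigma)$, $f_\theta(\sigma')$ with $\sigma,\sigma'$ rational. This set is countable. For a signature that no instance has, take the empty set.

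Now consider $\I$, of signature $\theta$. Let $t^*$ be the first time at which a cross pair $\{i,j\}$ is within distance $r_{ij}$, and assume that $\delta=t_j-t_i\ge0$. Before $t^*$ the clusters do not interact, so all agents follow $f_\theta$ up to this time. Put
\[
z=f_\theta\Big(\frac{t^*-t_j}{\tau}\Big),\qquad z'=f_\theta\Big(\frac{t^*-t_i}{\tau}\Big).
\]
Then $|z-z'|\le\delta/\tau$. Since the pair is not free,
\[
r_{ij}\ \ge\ |g_i(z')-g_j(z)|\ \ge\ |g_i(z)-g_j(z)|-\ell|z-z'|\ \ge\ d_{ij}-v\delta\ \ge\ r_{ij}.
\]
All these inequalities are therefore equalities. The last one shows that the pair is not blocked. So it is tight, $\delta>0$, and $\I$ is critical.

The third equality gives $|g_i(z)-g_j(z)|=d_{ij}$ and $|z-z'|=\delta/\tau$. By Lemma~\ref{lem:geom}, the points $z$ and $h_{ij}(z)$ lie on an axis $\Lambda$ of the pair. The second equality says that $z'$ is on the segment between these points, so $z'\in\Lambda$. Finally, $f_\theta$ goes from $z$ to $z'$ in local time $|z-z'|>0$. It must do so along $\Lambda$ at unit speed, and hence $\Lambda\in K_{\mathcal A}(\theta)$.
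\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
A regular instance is gathered by {\tt Gather} with the empty table. A critical instance is gathered by {\tt Gather} with a table containing one of its key lines. By Lemma~\ref{lem:contact}, in any other instance agents of different clusters never meet, whatever the algorithm.
\end{proof}

The condition can be made explicit.

\begin{corollary}\label{cor:explicit}
An instance is infeasible if and only if one of the following holds.
\begin{enumerate}
\item All pairs are blocked.
\item (Mirror pairs.) $n\ge4$, the group $H$ consists of the identity and one reflection, and all cross pairs are blocked.
\item (Opposite pinwheels.) $H$ is a group of $n/2\ge2$ rotations, the two clusters have opposite chiralities, and all cross pairs are blocked.
\end{enumerate}
In particular, if $n=2$ or $n$ is odd, an instance is feasible if and only if some pair is not blocked.
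\end{corollary}

\begin{proof}
In each listed case there are at least two clusters and all cross pairs are blocked, so the instance is infeasible. Conversely, consider an infeasible instance. If $H$ is trivial, we are in case 1. If $H$ is nontrivial and contains no rotation other than $\id$, we are in case 2, since a product of two distinct reflections of $H$ would be such a rotation.

Suppose that $H$ contains a rotation $\gamma\ne\id$. Let $\{i,j\}$ be a cross pair, and let $j'$ be the agent with frame $g_j\gamma$. By Lemma~\ref{lem:geom}, each of $h_{ij}$ and $h_{ij'}=h_{ij}\gamma$ is a translation or a glide reflection. They cannot both be translations, and their determinants are equal, so both are glide reflections. Thus any two agents of different clusters have opposite chiralities. It follows that there are exactly two clusters and that chirality is constant in each. This is case 3.
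\end{proof}

Cases 2 and 3 both occur. Give all agents time unit $1$, speed $1$, wake-up time $0$ and radius $r$. For case 2 and any even $n\ge4$, take the frames
\[
(x,y)\mapsto\big(x+2kr,\ \pm(y+1)\big),\qquad k=1,\dots,n/2,
\]
with symmetry $(x,y)\mapsto(x,-y-2)$. For case 3, take the four frames
\[
(x,y)\mapsto\pm(x+1,\,y),\qquad (x,y)\mapsto(2r,2r)\pm(x+1,\,-y),
\]
with symmetry $(x,y)\mapsto(-x-2,-y)$. In both examples, the frames of a cross pair differ by at least $2r$ in one coordinate at every point, so all cross pairs are blocked. Every agent can meet its partner, yet the team cannot gather.

\section{What Every Algorithm Must Miss}

We can now answer the question of the introduction.

\begin{theorem}\label{th:exact}
Let $n\ge2$. A set $\mathcal F$ of instances with $n$ agents is solvable if and only if every member of $\mathcal F$ is regular or critical, and some key table covers all critical members of $\mathcal F$. In that case $\mathcal F$ is gathered by {\tt Gather}$(n,K)$ for any such table $K$.
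\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{th:algo}. If an algorithm $\mathcal A$ gathers $\mathcal F$, then by Lemma~\ref{lem:contact} every non-regular member of $\mathcal F$ is critical and covered by $K_{\mathcal A}$.
\end{proof}

\begin{corollary}\label{cor:ideal}
Let $n\ge2$.
\begin{enumerate}
\item One algorithm gathers all regular instances and all feasible instances whose frames have algebraic coefficients.
\item A countable union of solvable sets is solvable.
\item The set of all feasible instances is not solvable, and no solvable set is maximal.
\end{enumerate}
\end{corollary}

\begin{proof}
A translation or glide reflection with algebraic coefficients has an axis with algebraic coefficients. For item 1, let every entry of $K$ be the countable set of all such lines. For item 2, take the union of the tables, entry by entry.

For item 3, give all agents the identity matrix and $\tau_i=v_i=r_i=1$. Let $p_1=0$ and $p_2=2e$, where $e$ is a unit vector, and let $p_k=(10k,0)$ for $k\ge3$. Wake up agent 2 at time $1$ and the others at time $0$. The pair $\{1,2\}$ is tight and all other pairs are blocked. So the instance is critical, with signature $\circ$, and its key lines are parallel to $e$. No table covers these instances for all $e$. Hence every solvable set misses a feasible instance, which can be added to it by item 2.
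\end{proof}

We finally return to the model of \cite{BDPP}. There, two agents have a common radius $r$, sense only whether they see each other, and must stop within distance $r$. The earlier agent defines the absolute system. The later one starts at $(x,y)$ with delay $t$. In our notation, $S_1$ and $S_2$ consist of the synchronous instances with $d_{12}=r+t$ in which $h_{12}$ is, respectively, a translation and a glide reflection. In $S_2$, the axis is what \cite{BDPP} calls the canonical line.

\begin{corollary}\label{cor:two}
In the model of \cite{BDPP}, a set of feasible instances admits a single rendezvous algorithm if and only if
\begin{itemize}
\item its members in $S_1$ with $t>0$ have only countably many directions $(x,y)/|(x,y)|$, and
\item its members in $S_2$ with $t>0$ have only countably many canonical lines.
\end{itemize}
\end{corollary}

\begin{proof}
For $n=2$, the critical instances are exactly the members of $S_1\cup S_2$ with $t>0$, and they all have signature $\circ$. Their key lines are the lines parallel to $(x,y)$ in $S_1$, and the canonical line in $S_2$. So the two conditions hold exactly when some table $K$ covers the critical members.

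They are necessary by Lemma~\ref{lem:contact}, which also shows that a feasible instance of this model is regular or critical. For sufficiency, each agent runs {\tt Gather}$(2,K)$ and stops forever when it first sees the other. Until then its view is its own position, so no further sensing is needed. By Theorem~\ref{th:algo}, the agents do get within distance $r$.
\end{proof}

\section{Conclusion}

We have determined, for every team size, the feasible instances and the sets of instances that one algorithm can gather. Neither answer depends on whether the agents can communicate or count the agents at a point.

Two questions remain. Our schedule grows faster than exponentially, and it would be interesting to find the optimal gathering time in terms of the distances, the radii and the margin by which an instance is regular. Also, Pelc and Yadav \cite{PY} determined which partial knowledge of $n$ suffices for communicating agents with a common compass, clock rate and speed. Our algorithm uses $n$ only in line 14, and we do not know whether the same partial knowledge suffices in our model.

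\end{document}
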